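\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rd}{rd}

\title{Optimal Robust Mean Estimation in Linear Time\\ via Iterated Shrinkage}
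\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the mean of a distribution on $\R^d$ with unknown covariance $\Sigma$ can be estimated at the optimal rate $\sqrt{\tr(\Sigma)/n}+\sqrt{\|\Sigma\|(\eps+\ln(1/\delta)/n)}$ in expected time $O(nd)$, from $n$ points of which a fraction $\eps<1/2$ is adversarially corrupted. The running time has no logarithmic factor. The bound holds with probability $1-\delta$ over the sample, for every $\delta\ge e^{-cn}$, and with probability $1-1/\mathrm{poly}(n)$ over the random choices of the algorithm. Earlier estimators lose either polylogarithmic factors in time or up to a factor $\sqrt d$ in accuracy. Ours shrinks the weights of the sample points during a block power iteration, rounds data and iterates to a few bits per entry, and carries out each iteration in sublinear time by table lookup. We also prove a lower bound for estimators that use only linear measurements of the data. It shows that ordinary matrix--vector products cannot give this result, and it explains why smaller failure probabilities cost more.
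\end{abstract}

\section{Introduction}

Let $X_{1:n}=(X_i)_{i=1}^n$ be independent draws from a distribution $P$ on $\R^d$ with mean $\mu$ and covariance $\Sigma$. An adversary inspects the sample and replaces up to $\eps n$ points, and we wish to recover $\mu$ from the result. The empirical mean $\overline X$ takes $O(nd)$ operations. However, one bad point ruins it, and heavy tails make it unreliable even when $\eps=0$. The best error attainable with probability $1-\delta$ is of order
\begin{equation}\label{eq:optimal}
\sqrt{\frac{\tr(\Sigma)}{n}}+\sqrt{\|\Sigma\|\Big(\eps+\frac1n\ln\frac1\delta\Big)},
\end{equation}
as shown by Lugosi and Mendelson \cite{LM19,LM21}.

The general guarantees known for estimators as cheap as $\overline X$ are much weaker. Cat\~ao, Resende and Orenstein \cite{CRO} downweight each point according to its distance from a base estimate. Given a reasonable base estimate, they obtain in time $O(nd)$ an error of order
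\begin{equation}\label{eq:old}
\sqrt{\tr(\Sigma)\Big(\eps+\frac1n\ln\frac1\delta\Big)}.
\end{equation}
They identify this rate, shared with the geometric median-of-means \cite{Minsker}, as the best known in linear time, and they describe a tension between accuracy and computational cost. The gap is large. If $\Sigma=I$, $\eps$ is constant and $n\asymp d$, then \eqref{eq:old} is of order $\sqrt d$ while \eqref{eq:optimal} is bounded. Spectral methods close the gap at a polylogarithmic cost in time \cite{CDG,DHL,DL}. Part of that cost appears to be intrinsic: these methods look for directions of large variance, and even one run of the power method takes time of order $nd\ln d$.

This paper removes the overhead entirely. The optimal rate can be attained, by a randomized algorithm, within a constant factor of the time needed to compute $\overline X$.

\subsection{Main results}

\subsubsection{Optimal concentration in linear time}

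The following is a special case of Theorem~\ref{thm:main}.

\begin{theorem}[Main result, informal statement]\label{thm:informal}
Fix $\eps_0<1/2$ and $a>0$. There is a randomized estimator which, given $\eps\le\eps_0$, $\delta\in[e^{-cn},1/2]$ and the contaminated sample, runs in expected time $O(nd)$ and has the following property. With probability at least $1-\delta$ over the clean sample, for every contamination, its error is at most a constant times \eqref{eq:optimal} with probability at least $1-n^{-a}$ over its own random choices. The constants depend only on $\eps_0$ and $a$.
\end{theorem}

No relation between $n$ and $d$ is required, and the estimator needs no information on $\Sigma$ and no base estimate. The full theorem also covers infinite variance. To our knowledge, no earlier $O(nd)$ algorithm has dimension-independent error for constant $\eps$ and $n\asymp d$, even with known $\Sigma$ and constant success probability.

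\subsubsection{Shrinkage inside the power method}

After standard reductions we have $m\le d$ points, and we must find weights under which their covariance has small operator norm. We shrink the weights repeatedly with the function $t\mapsto(1-t^2)_+$ of Lee and Valiant \cite{LV}. Unlike in \cite{CRO}, distances are measured along a few random directions, which we call \emph{probes}. Three ingredients give linear time.

First, we do not restart the power method after each change of weights. We iterate a block of $O(\ln m)$ probes while the weights change. A probe is used for one update and then discarded, so the remaining probes carry fresh randomness. Since weights only decrease, the product of the changing matrices still amplifies any large eigenvalue that survives to the end. In total, $O(\ln m)$ block products suffice.

Second, the analysis tolerates rounding the data and all iterates to integers of bounded mean square.

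Third, a block product of such integer matrices reduces to counting pairs of short patterns. This takes $O(md/\ln m)$ operations, fewer than the number of entries of the data matrix.

\subsubsection{The cost of high confidence}

Theorem~\ref{thm:informal} has two failure probabilities. If the algorithm's own must also be at most $\delta$, our running time remains linear when $\delta\ge n^{-a}$, or when $\ln(1/\delta)\le\min\{\sqrt n,1/\eps\}$. For smaller $\delta$ it can grow. The next result shows that such growth is unavoidable for algorithms built on matrix--vector products.

\begin{theorem}[Lower bound, informal statement]\label{thm:lower-informal}
Let $k_0=\eps n+\ln(1/\delta)$. An estimator that attains \eqref{eq:optimal} with overall probability $1-\delta$, and sees the data matrix only through products with vectors, needs $\Omega\big(\min\{d,k_0\}\ln(1/\delta)/n\big)$ products.
\end{theorem}

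For constant $\eps$, $d\asymp n$ and $\delta=1/n$, this is $\Omega(\ln n)$ products, or $\Omega(nd\ln n)$ operations if each is computed directly. Theorem~\ref{thm:informal} beats this bound in the same setting.

\subsection{Related works}

Polynomial-time estimation with nearly dimension-independent contamination error began with \cite{DKKLMS,LRV}. For heavy tails, the rate of \cite{LM19} was first attained in polynomial time by Hopkins \cite{Hopkins}, and then faster in \cite{CFB,LLVZ}. The two problems were linked through a common condition on the sample in \cite{DKP,HLZ}.

The closest works are those on nearly linear time. Writing $\widetilde O$ to hide polylogarithmic factors, Cheng, Diakonikolas and Ge \cite{CDG} obtained $\widetilde O(nd)/\mathrm{poly}(\eps)$, and Dong, Hopkins and Li \cite{DHL} obtained $\widetilde O(nd)$. The recent account in \cite{ORT} still lists the latter as the fastest reweighting method. Depersin and Lecu\'e \cite{DL} attain \eqref{eq:optimal} for small $\eps$ in time $\widetilde O(nd+ukd)$, where $k\asymp k_0$, with failure probability $e^{-ck}+10^{-u}$. Their statement separates the two sources of randomness, as ours does. When $k_0$ or $d$ is smaller than $n$ by a polylogarithmic factor, averaging or subsampling can shrink the input enough to absorb the overhead of these algorithms. This is not possible when $\eps$ is constant and $d\asymp n$. Fast estimators with sharp leading constants are known for uncontaminated data in restricted ranges of the dimension \cite{LV2,Rubtsov}; we do not pursue constants.

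Several of our tools come from earlier work. Filtering by soft downweighting appears in \cite{SCV,DHL}. The streaming algorithm of \cite{DKPP} uses the same normalization of the weighted covariance, a trace potential and random projections, and makes polylogarithmically many passes. Lemma~\ref{lem:regular} is essentially in \cite{DL,DKP,HLZ}. Randomized quantization for spectral problems is due to Achlioptas and McSherry \cite{AM}, and the power method with noise is studied in \cite{HP}. Lemma~\ref{lem:table} adapts the Four Russians and mailman methods \cite{ADKF,LZ}; see also \cite{Williams}. Tables of this kind save only logarithmic factors, so they cannot simply be applied to the existing algorithms. Our main technical contribution is a filter whose whole computation fits within that saving (Propositions~\ref{prop:phase} and~\ref{prop:search}). The lower bound uses a spiked Gaussian matrix, as do the query lower bounds of \cite{SER,KW} for eigenvectors and matrix recovery.

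\section{Preliminaries}

\subsection{Notation and setup}

We write $[m]=\{1,\dots,m\}$, $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Let $\sA(X_{1:n},\eps)$ be the set of samples that differ from $X_{1:n}$ in at most $\eps n$ points. Put
\[
L=\ln\frac1\delta,\qquad k_0=\eps n+L,\qquad m_*=\min\{d,k_0\},\qquad
\nu_p=\sup_{\|v\|=1}\big(\E|\ip{X_1-\mu}{v}|^p\big)^{1/p}.
\]
A median of a list is a number with at least half of the list weakly on each side. Medians can be found in linear time.

\begin{definition}
Points $z_1,\dots,z_k$ are \emph{$(\theta,\sigma)$-regular about $\mu$}, with good set $G\subseteq[k]$, if
\[
|G|\ge\Big(\frac12+\theta\Big)k\qquad\text{and}\qquad
\frac1k\sum_{i\in G}(z_i-\mu)(z_i-\mu)^\top\preceq\sigma^2I .
\]
\end{definition}

For such points, a median $c$ of $(\ip{z_i}{y})_{i\in[k]}$ has at least $\theta k$ good indices weakly on each side. Hence
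\begin{equation}\label{eq:median}
\theta\,(c-\ip{\mu}{y})^2\le\frac1k\sum_{i\in G}\ip{z_i-\mu}{y}^2 .
\end{equation}

For points $z_1,\dots,z_m$ and weights $w\in[0,1]^m$, let $|w|=\sum_iw_i$ and
\begin{equation}\label{eq:M}
M_z(w)=\frac1{2m^2}\sum_{i,j}w_iw_j(z_i-z_j)(z_i-z_j)^\top .
\end{equation}
This matrix decreases in the semidefinite order when the weights decrease. If $s_i=\ip{z_i}{y}$ and $\bar s$ is the $w$-weighted mean of the $s_i$ (arbitrary if $w=0$), then
\begin{equation}\label{eq:Mformulas}
M_z(w)y=\frac{|w|}{m^2}\sum_iw_i(s_i-\bar s)z_i,\qquad
y^\top M_z(w)y=\frac{|w|}{m^2}\min_{c\in\R}\sum_iw_i(s_i-c)^2,
\end{equation}
and the minimum is attained at $\bar s$. In particular, $(y^\top M_z(w)y)^{1/2}$ is a seminorm of $s$, and it is at most $\|s\|/\sqrt m$.

For a real vector $x$, let $\rd(x)$ round each coordinate independently to one of the two nearest integers, so that $\E\rd(x)=x$. Let $\sR(x)$ be $\rd(x)$ plus a vector of independent uniform signs. The coordinates of $\sR(x)-x$ are independent, centered and bounded by $2$, and their variances lie in $[1,5/4]$.

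\subsection{Assumptions}

\begin{assumption}\label{as:range}
For a fixed $\theta\in(0,1/20]$, we have $\eps\le\frac12-5\theta$ and $\ln2\le L\le\theta^2n/72$.
\end{assumption}

Every contamination level below $1/2$ is covered by some $\theta$. In Sections~2 and~3 and in their proofs, $C$, $g_0$, $m_0$ and the constants in $O(\cdot)$ depend only on $\theta$.

\begin{assumption}\label{as:model}
Time is the number of operations of a random-access machine. Arithmetic, comparisons, the floor and elementary functions, and uniform random draws have unit cost.
\end{assumption}

Such a model can be abused by packing many values into one very long number, and we do not do this. Every integer in our algorithm has $O(\ln(nd))$ bits, and each real number represents a single scalar, such as a coordinate or a weight.

\section{Concentration and running time of the estimator}

We now give the full statement. The algorithm and the steps of the proof are in Section~\ref{sec:proof}, and the longer arguments are in Appendix~\ref{app:proofs}.

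\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:range} and~\ref{as:model}, there is a randomized estimator $\widehat\mu$, taking as input the contaminated sample, $\eps$, $\delta$ and $\gamma\in(0,1/2]$, with the following properties.
\begin{enumerate}
\item[(i)] Let $P$ have mean $\mu$. With probability at least $1-\delta$ over $X_{1:n}\sim P^{\otimes n}$, for every input in $\sA(X_{1:n},\eps)$, the bound
\begin{equation}\label{eq:main}
\|\widehat\mu-\mu\|\le C\Big\{\E\|\overline X-\mu\|+\inf_{1<p\le2}\nu_p\Big(\eps+\frac1n\ln\frac1\delta\Big)^{1-\frac1p}\Big\}
\end{equation}
holds with probability at least $1-\gamma$ over the random choices of the estimator. Here $\overline X$ is the mean of the clean sample.
\item[(ii)] On every input, the expected running time is
\[
O\big(nd+dR(m_*+R)\big),\qquad\text{where}\quad R=1+\frac{\ln(1/\gamma)}{\ln(2+m_*)}.
\]
\end{enumerate}
\end{theorem}

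\begin{remark}
If $\Sigma$ exists, then $\E\|\overline X-\mu\|\le\sqrt{\tr(\Sigma)/n}$ and $\nu_2^2=\|\Sigma\|$, so \eqref{eq:main} gives \eqref{eq:optimal}. Take $\gamma=n^{-a}$. Since $m_*\le n$ and $x/\ln(2+x)$ is increasing, $Rm_*\le(1+a)n$. Also $R^2=O((1+a\ln n)^2)$. This proves Theorem~\ref{thm:informal}.
\end{remark}

\begin{remark}\label{rem:delta}
For $\gamma=\delta$ we have $R=O(L)$, so the expected time is $O(nd+k_0dL)$. This is linear when $L\le\min\{\sqrt n,1/\eps\}$. For any $\gamma$, stopping after $100$ times the bound in (ii) gives a worst-case time guarantee and adds at most $0.01$ to the failure probability.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All the information we need about $P$ enters through the following lemma.

\begin{lemma}\label{lem:regular}
Let $Z_1,\dots,Z_k$ be i.i.d.\ integrable vectors, let $\mu\in\R^d$, and let $\xi_i$ be independent uniform signs. Put
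\[
S=\sup_{\|v\|=1}\E|\ip{Z_1-\mu}{v}|+\E\Big\|\frac1k\sum_i\xi_i(Z_i-\mu)\Big\|.
\]
With probability at least $1-e^{-\theta^2k/72}$, there is $G\subseteq[k]$ with $|G|\ge(1-\theta)k$ and
\[
\frac1k\sum_{i\in G}(Z_i-\mu)(Z_i-\mu)^\top\preceq(136S/\theta)^2I .
\]
\end{lemma}

We apply it to block means and then to a subsample of them. This leaves the problem of finding the center of $m\le d$ regular points, which we solve after rounding the points to integers.

Accordingly, until Proposition~\ref{prop:run} we fix $m_0\le m\le d$, with $m_0$ a large constant, and a matrix
\begin{equation}\label{eq:A}
A\in\Z^{m\times d}\quad\text{whose rows }a_1,\dots,a_m\text{ satisfy }\|a_i\|^2\le4d .
\end{equation}
Write $M(w)=M_a(w)$. Then $M(w)\preceq A^\top A/m\preceq4dI$ for all $w$. The goal is to make $\|M(w)\|$ small while keeping $|w|\ge m/2$.

\paragraph{The shrinkage step.}
Given weights $w$, a level $\lambda>0$ and vectors $y_1,\dots,y_q$, let $c_l$ be a median of $(\ip{a_i}{y_l})_{i\in[m]}$. With $K=4/\theta^2$, put
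\[
\zeta_i=\sum_{l=1}^q(\ip{a_i}{y_l}-c_l)^2,\qquad\beta=Km\lambda\sum_{l=1}^q\|y_l\|^2 .
\]
If $\sum_iw_i\zeta_i\le\beta$, let $w'=w$. Otherwise find $\tau>0$ with $\sum_iw_i\min\{\zeta_i,\tau\}=\beta$, and let
\[
w_i'=w_i\,(1-\zeta_i/\tau)_+ .
\]
Given the inner products and the norms $\|y_l\|$, this takes $O(qm+m\ln m)$ operations, by sorting the $\zeta_i$.

\begin{lemma}\label{lem:shrink}
\begin{enumerate}
\item[(a)] For every input, $\sum_ly_l^\top M(w')y_l\le K\lambda\sum_l\|y_l\|^2$.
\item[(b)] If the rows of $A$ are $(\theta,\sigma)$-regular with good set $G$ and $\lambda\ge\sigma^2$, then $\sum_{i\in G}(w_i-w_i')\le\theta(|w|-|w'|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\sum_iw_i'\zeta_i\le\beta$, since $\zeta(1-\zeta/\tau)_+\le\min\{\zeta,\tau\}$. Then \eqref{eq:Mformulas} gives (a). For (b), regularity and \eqref{eq:median} give
\[
\sum_{i\in G}\zeta_i\le2m\sigma^2(1+1/\theta)\sum_l\|y_l\|^2\le\theta\beta .
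\]
If the weights change, the total mass removed is $\beta/\tau$. The mass removed from $G$ is at most $\sum_{i\in G}\zeta_i/\tau\le\theta\beta/\tau$.
\end{proof}

\paragraph{Block products by counting.}
Let $b=\lfloor\frac17\log_2m\rfloor$.

\begin{lemma}\label{lem:table}
Let $B\in\{A,A^\top\}$ have size $n_1\times n_2$. After $O(md)$ operations of preprocessing, the product $BY$ can be computed exactly, for any $Y\in\Z^{n_2\times b}$, in time
\[
O\Big(\frac{md}{b}\Big(1+\frac{\|Y\|_F^2}{n_2b}\Big)\Big).
\]
\end{lemma}

\begin{proof}
Call $\alpha\in\Z^b$ an \emph{atom} if $\|\alpha\|_1\le b$. Encode each of its coordinates by a sign bit, $|\alpha_j|$ ones and a zero. After padding, an atom is coded by an integer less than $2^{3b}$. Any $x\in\Z^b$ is a sum of $\lceil\|x\|_1/b\rceil\le1+\|x\|/\sqrt b$ atoms, whose codes can be computed in time $O(b+\|x\|_1)$.

Cut $B$ into $\lceil n_1/b\rceil$ horizontal strips of height $b$, padding the last with zeros. Decompose each column of each strip into atoms. As $B$ has integer entries, this preprocessing costs $O(md+\|B\|_F^2)=O(md)$. Given $Y$, decompose its rows $y_j$ in time $O(n_2b+\|Y\|_F^2)$. This is within the stated bound because $n_1\ge m\ge b^2$.

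A strip with columns $x_j$ contributes the $b\times b$ block $\sum_jx_jy_j^\top$. For each $j$, and each pair consisting of an atom $\alpha$ of $x_j$ and an atom $\alpha'$ of $y_j$, increment a counter indexed by $(\alpha,\alpha')$. The block equals $\sum_{\alpha,\alpha'}\mathrm{count}(\alpha,\alpha')\,\alpha\alpha'^\top$. Evaluating this sum and clearing the table takes $O(b^22^{6b})=O(m)$ operations per strip, and $O(md/b)$ in all. The number of increments for a given strip and a given $j$ is at most
\[
(1+\|x_j\|/\sqrt b)(1+\|y_j\|/\sqrt b)\le2+\|x_j\|^2/b+\|y_j\|^2/b .
\]
Summing over $j$ and over the strips gives $O(md/b+n_1\|Y\|_F^2/b^2)$.
\end{proof}

\paragraph{One phase.}
A phase receives weights $w$ and numbers $\lambda\ge d/m$ and $\Lambda\le4d$ such that $g=(\Lambda/\lambda)^{1/10}$ is at least a large constant $g_0$. Let
\[
q=\lceil5120\ln g\rceil,\qquad T=\lceil2\ln m/\ln g\rceil .
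\]
Since $g\le m$, we have $T\le3\ln m/\ln g$ and $qT=O(\ln m)$. Create $T$ groups of $q$ probes, each probe with its own independent random numbers. Initialize every probe as $y^0=\sR(A^\top\sR(0)/\sqrt m)$, and set $w^0=w$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item Compute $s=Ay^{t-1}$ for each probe in groups $t,\dots,T$.
\item Obtain $w^t$ from $w^{t-1}$ by a shrinkage step at level $\lambda$ along the probes of group $t$. Discard that group.
\item For each remaining probe, with $\bar s$ the $w^t$-weighted mean of its $s_i$, set
\[
u_i=\frac{g^2|w^t|}{\Lambda m^{3/2}}\,w_i^t(s_i-\bar s),\qquad y^t=\sR\big(A^\top\sR(u)/\sqrt m\big).
\]
\end{enumerate}
The output is $w^T$. All products with $A$ and $A^\top$ are computed by Lemma~\ref{lem:table}, $b$ probes at a time. We say that the phase \emph{succeeds} if $\|M(w^T)\|\le\Lambda/g$.

\begin{proposition}\label{prop:phase}
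If $\|M(w)\|\le\Lambda$, the phase succeeds with probability at least $1-10m^{-3}$, and its expected running time is $O(md/\ln g)$.
\end{proposition}

No regularity is assumed here. By \eqref{eq:Mformulas}, step 3 is a noisy multiplication by $N_t=g^2M(w^t)/\Lambda$. The shrinkage steps keep the expected squared norm of the probes at $O(d)$, which is what makes Lemma~\ref{lem:table} fast. On the other hand, the next lemma shows that the probes would grow exponentially if the phase failed.

\begin{lemma}\label{lem:product}
Let $N_1\succeq\dots\succeq N_T\succeq0$ with $\|N_T\|\ge g>0$, and let $v$ be a top unit eigenvector of $N_T$. Then $x=N_1N_2\cdots N_Tv$ satisfies $x^\top N_1x\ge g\|x\|^2$ and $\|x\|\ge g^T$.
\end{lemma}

\begin{proof}
Suppose that $N\succeq0$ and $z^\top Nz\ge g\|z\|^2>0$. Then $\|Nz\|\ge g\|z\|$ by Cauchy--Schwarz. The functions $r$ and $r^2$ are positively correlated under any probability measure on $[0,\infty)$. Applied to the spectral measure of $N$ at $z$, this gives $\|z\|^2\,z^\top N^3z\ge(z^\top Nz)(z^\top N^2z)$. Thus $z'=Nz$ satisfies $z'^\top Nz'\ge g\|z'\|^2$, and the same holds with any $N'\succeq N$ in place of $N$. Apply this to $N_T,N_{T-1},\dots,N_1$ in turn, starting from $z=v$.
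\end{proof}

\paragraph{Searching for the scale.}
The level $\lambda$ should be close to the unknown $\sigma^2$. Phases with large $g$ are cheap, so a binary search costs only a constant times its last step.

Let $J\subseteq[m]$ with $|J|\ge m/2$. The procedure $\textsc{Test}(\lambda,\rho)$ starts from the weights $\one_J$ and from $\Lambda=4d$. While $\Lambda>\rho\lambda$, it runs a phase with parameters $(\lambda,\Lambda)$ and replaces $\Lambda$ by $\Lambda/g$. It accepts if the final weights have total mass at least $m/2$.

The search starts from $\ell=d/m$, $U=4d$ and $w=\one_J$. While $U/\ell>g_0^{40}$, it runs $\textsc{Test}(\lambda,\rho)$ with
\[
\lambda=\sqrt{U\ell},\qquad\rho=(U/\ell)^{1/4}.
\]
On acceptance it sets $U=\rho\lambda$ and replaces $w$ by the weights of that test. On rejection it sets $\ell=\lambda$. It returns $(w,U)$. Always $w\le\one_J$, $|w|\ge m/2$ and $U\ge d/m$.

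\begin{proposition}\label{prop:search}
\begin{enumerate}
\item[(a)] If the rows of $A$ are $(\theta,\sigma)$-regular with good set contained in $J$, then $U\le g_0^{40}\max\{\sigma^2,d/m\}$.
\item[(b)] With probability at least $1-10m^{-2}$ all phases succeed, and in that case $\|M(w)\|\le U$.
\item[(c)] The expected time until the search ends, or its first unsuccessful phase ends, is $O(md)$.
\end{enumerate}
\end{proposition}

\paragraph{From real points to integers.}
Let $z_1,\dots,z_m\in\R^d$, and let $\kappa$ be their coordinatewise median. Put $\Delta=\lfloor\theta m/2\rfloor$. The \emph{candidate radii} are the order statistics of $(\|z_i-\kappa\|)_i$ whose ranks are multiples of $\Delta$; there are at most $4/\theta$ of them. For each candidate $r$, let $J=\{i:\|z_i-\kappa\|\le r\}$, and skip $r$ if $|J|<m/2$. If $r=0$, return $\kappa$. Otherwise put $h=r/\sqrt d$ and
\[
a_i=\rd\big((z_i-\kappa)/h\big)\quad(i\in J),\qquad a_i=0\quad(i\notin J).
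\]
These rows satisfy \eqref{eq:A}, and we run the search on them to obtain $(w,U)$. Choose the candidate with the smallest value of $h^2U$, and return $\sum_iw_iz_i/|w|$ for its weights. If the number of operations ever reaches $m^2d$, stop and return $\kappa$.

\begin{proposition}\label{prop:run}
For $m_0\le m\le d$, this procedure has expected running time $O(md)$ on every input. If the points are $(2\theta,\sigma)$-regular about $\mu$, its output is within $C\sigma$ of $\mu$ with probability at least $1-C/m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Block means.} Let $c_1=\theta^2/144$, $n_0=\max\{1,\lfloor c_1n/k_0\rfloor\}$ and $k=\lfloor n/n_0\rfloor$. In time $O(nd)$, compute the means of $k$ fixed disjoint blocks of $n_0$ points. If $n_0=1$, then $k=n$. If $n_0\ge2$, then $k\ge n/(2n_0)\ge72k_0/\theta^2$. In both cases $k\ge72L/\theta^2$, and at most $(\frac12-5\theta)k$ blocks contain a contaminated point. Moreover $n_0\ge c_1n/(2k_0)$ and $k_0\le k\le2k_0/c_1$.

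Apply Lemma~\ref{lem:regular} to the clean block means $Z_i$. By Lemma~\ref{lem:cited}(b), the first term of $S$ is at most $2\nu_pn_0^{-(1-1/p)}$ for every $p\in(1,2]$. By desymmetrization and Jensen's inequality, the second is at most
\[
\frac2{kn_0}\,\E\Big\|\sum_{i\le kn_0}(X_i-\mu)\Big\|\le\frac{2n}{kn_0}\,\E\|\overline X-\mu\|\le4\,\E\|\overline X-\mu\| .
\]
Hence, with probability at least $1-\delta$ and for every contamination, the observed block means are $(4\theta,\sigma)$-regular about $\mu$, where $\sigma$ is a constant times the expression in braces in \eqref{eq:main}. Fix such block means and their good set $G$.

\emph{One run.} Add zero coordinates if necessary so that $d\ge m_0$, and let $m=\max\{m_0,\min\{k,d\}\}$. Then $m\le d$ and $m_*\le m\le Cm_*$. Draw $m$ block means uniformly with replacement, and apply the procedure of Proposition~\ref{prop:run} to them.

To check their regularity, replace each draw outside $G$ by $\mu$. The resulting vectors are i.i.d. Their second moment about $\mu$ has norm at most $\sigma^2$ and rank at most $m$, so $S\le2\sigma$ in Lemma~\ref{lem:regular}. By Hoeffding's inequality, at least $(\frac12+3\theta)m$ draws lie in $G$ with probability at least $1-e^{-2\theta^2m}$. Intersecting these draws with the set given by the lemma, we find that the subsample is $(2\theta,C\sigma)$-regular with probability at least $1-2e^{-\theta^2m/72}$. For $m_0$ large, a run is therefore within $C\sigma$ of $\mu$ with probability at least $1-m^{-1/2}$.

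\emph{Amplification.} Make $R'$ independent runs, where $R'=O(R)$ is the least odd integer with $R'\ge8\ln(1/\gamma)/\ln m$. For $m\ge256$, at least half of them fail with probability at most $2^{R'}m^{-R'/4}\le\gamma$. As in \cite{HS}, return the output that is the center of the smallest ball containing a majority of the outputs. If a majority lies within $C\sigma$ of $\mu$, this ball has radius at most $2C\sigma$ and meets that majority, so its center is within $3C\sigma$ of $\mu$. The runs take expected time $O(Rmd)$, and the selection takes time $O(R^2d)$.
\end{proof}

\section{A lower bound for linear measurements}

Arrange the observed points as the rows of $X\in\R^{n\times d}$. A \emph{linear measurement} returns $\tr(H^\top X)$, where $H$ may depend on earlier answers and on the estimator's random choices.

\begin{theorem}\label{thm:lower}
For every $C_0\ge1$ there is $c>0$ such that the following holds. Let $\eps\in[0,1/2)$, $12\le L\le n$ and $m=\min\{d,\lceil k_0\rceil\}$. Suppose that, for every $P$ with finite covariance and every adversary, an estimator has error at most $C_0$ times \eqref{eq:optimal} with overall probability at least $1-\delta$. If it sees $X$ only through $N$ linear measurements, then $N\ge cmL$. If it sees $X$ only through products $Xv$ and $X^\top u$, it needs at least $cmL/(2n)$ of them.
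\end{theorem}

\begin{proof}
We use data supported on the first $m$ coordinates, so we may assume $d=m$. A product then consists of at most $\max\{n,m\}\le2n$ measurements, and it suffices to prove the first claim. We may assume $N<nm$ and, by Gram--Schmidt, that the queries $H_1,\dots,H_N$ are orthonormal for the Frobenius inner product.

Choose $\eta\in(0,1/4]$ so small that $D=49C_0^2/\eta$ satisfies $2\eta\ln D\le1/16$. Let $\alpha=\eta k_0/n\le1/2$ and $t=\sqrt{D/\alpha}$. Put $\alpha'=\alpha/D$ if $\eps n\le L$, and $\alpha'=\alpha$ otherwise. Take three independent objects: an $n\times m$ standard Gaussian matrix $W$, a uniform unit vector $v\in\R^m$, and a vector $\chi\in\{0,1\}^n$ with i.i.d.\ entries. Define two laws by
\[
\Q_0:\ \E\chi_i=\alpha,\quad X=W;\qquad\qquad
\Q_1:\ \E\chi_i=\alpha',\quad X=W+t(\chi-\alpha\one)v^\top .
\]

Suppose first that $\eps n\le L$. Under $\Q_1$ and given $v$, the rows are an uncontaminated i.i.d.\ sample with mean $\mu=-t(\alpha-\alpha')v$. Since $t^2\alpha'=1$, their covariance has norm at most $2$ and trace at most $m+1\le2k_0$. In this case let $\mathcal E=\{\ip{\widehat\mu}{v}\ge0\}$.

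Suppose next that $\eps n>L$. Under $\Q_1$, given $v$ and $\chi$ with $\sum_i\chi_i\le\eps n$, the rows are a contamination of a sample from $N(\mu,I)$ with $\mu=-t\alpha v$. In this case let $\mathcal E=\{\ip{\widehat\mu}{v}\ge0,\ \sum_i\chi_i\le\eps n\}$.

In both cases the permitted error is less than $3C_0\sqrt{k_0/n}$. On $\mathcal E$, however,
\[
\|\widehat\mu-\mu\|\ge\|\mu\|\ge\tfrac12\sqrt{D\alpha}=\tfrac72C_0\sqrt{k_0/n}.
\]
So $\Q_1(\mathcal E)\le\delta$. Under $\Q_0$, the variables $\widehat\mu$, $v$ and $\chi$ are independent, and in the second case $\E\sum_i\chi_i=\eta k_0\le\eps n/2$. So $\Q_0(\mathcal E)\ge1/4$. Consider the joint law of $v$, $\chi$, the estimator's random choices and the answers. By data processing, its Kullback--Leibler divergence satisfies
\[
\mathrm{KL}(\Q_0\|\Q_1)\ge L/4-\ln2\ge3L/16 .
\]

We now bound this divergence from above by the chain rule. The law of $\chi$ contributes zero in the second case. In the first case it contributes at most $n\alpha\ln D\le2\eta L\ln D\le L/16$. Given $v$, $\chi$ and the past, the $j$-th answer is Gaussian with variance one. Its mean is $0$ under $\Q_0$ and $t(\chi-\alpha\one)^\top H_jv$ under $\Q_1$. Under $\Q_0$, the matrix $H_j$ is independent of $(\chi,v)$, so this answer contributes
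\[
\frac{t^2}2\,\E_{\Q_0}\big((\chi-\alpha\one)^\top H_jv\big)^2=\frac{t^2\alpha(1-\alpha)}{2m}\le\frac D{2m}.
\]
Thus $3L/16\le L/16+ND/(2m)$, which gives $N\ge mL/(4D)$.
\end{proof}

\begin{remark}
Let $d\ge k_0$. At $nd$ operations per product, Theorem~\ref{thm:lower} gives a cost of $\Omega(k_0dL)$. Theorem~\ref{thm:main} with $\gamma=\delta$ gives $O(nd+k_0dL/\ln(2+k_0))$. The terms depending on $L$ agree except for the logarithm saved by the tables. For $\eps=0$, a bounded number of products can suffice only if $L=O(\sqrt n)$, which is the threshold in Remark~\ref{rem:delta}.
\end{remark}

\section{Discussion}

For randomized estimators with polynomially small failure probability, optimal robustness costs only a constant factor more than averaging. Shrinkage achieves this once it acts along directions produced by the power method.

The result has three limitations. First, the estimator is randomized, and our time bound is not always linear when its own failure probability must be superpolynomially small. Second, Theorem~\ref{thm:lower} concerns a restricted model: it does not cover nonlinear operations on the data, such as norms or rounding. Third, our constants are large and the saving from tables appears only for large $m$, so we make no claim about practical speed. The iteration in Proposition~\ref{prop:phase} can also be run with ordinary block products, and it would be useful to test it in that form.

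\appendix

\section{Useful Lemmata}

We use without comment the symmetrization, contraction, bounded differences and Azuma--Hoeffding inequalities (see \cite{BLM}) and the Paley--Zygmund inequality. We also use two published results.

\begin{lemma}\label{lem:cited}
\begin{enumerate}
\item[(a)] \emph{(\cite[Theorem 4.4.5]{Vershynin})} If an $m\times d$ matrix $E$, with $m\le d$, has independent centered entries bounded by $1$, then $\|E\|\le C_1\sqrt d$ with probability at least $1-2e^{-d}$. The constant $C_1$ is absolute.
\item[(b)] \emph{(\cite{vBE})} If $Y_1,\dots,Y_N$ are independent centered real variables and $1\le p\le2$, then $\E|\sum_iY_i|^p\le2\sum_i\E|Y_i|^p$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:smallball}
Let $(\xi_j)$ be a finite martingale difference sequence with $|\xi_j|\le2$ and conditional variances in $[1,5/4]$. For constants $c_j$, let $Y=\sum_jc_j\xi_j$ and $V=\sum_jc_j^2$. Then $V\le\E Y^2\le\frac54V$ and $\Pr[Y^2\ge V/2]\ge2^{-10}$.
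\end{lemma}

\begin{proof}
The first claim follows from orthogonality of the increments. If $V>0$, the Azuma--Hoeffding inequality gives $\Pr[|Y|>t]\le2e^{-t^2/(8V)}$, so $\E Y^4\le256V^2$. The Paley--Zygmund inequality then gives $\Pr[Y^2\ge\frac12\E Y^2]\ge\frac14\cdot\frac1{256}$.
\end{proof}

\begin{lemma}\label{lem:certificate}
Let $z_1,\dots,z_m$ be $(\theta,\sigma)$-regular about $\mu$, let $|w|\ge m/2$, and let $\bar z=\sum_iw_iz_i/|w|$. Then
\[
\|\bar z-\mu\|\le\theta^{-1/2}\big(\sigma+\sqrt{2\|M_z(w)\|}\big).
\]
\end{lemma}

\begin{proof}
The good set carries mass $\sum_{i\in G}w_i\ge|w|-(m-|G|)\ge\theta m$. For a unit vector $v$, the triangle inequality in $\ell_2(G,w)$ and \eqref{eq:Mformulas} give
\begin{align*}
\sqrt{\theta m}\,|\ip{\bar z-\mu}{v}|
&\le\Big(\sum_{i\in G}\ip{z_i-\mu}{v}^2\Big)^{1/2}+\Big(\sum_iw_i\ip{z_i-\bar z}{v}^2\Big)^{1/2}\\
&\le\sigma\sqrt m+\sqrt{2m\|M_z(w)\|}.\qedhere
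\end{align*}
\end{proof}

\section{Technical proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
We follow the Gaussian rounding argument of \cite{DL}. Assume $\mu=0$ and $S>0$, the case $S=0$ being trivial. Let $r=24S/\theta$ and
\[
F=\sup_{\|v\|\le1}\frac1k\sum_i\min\{1,|\ip{Z_i}{v}|/r\}.
\]
Symmetrization and contraction give $\E F\le2S/r=\theta/12$. By bounded differences, $F\le\theta/6$ with probability at least $1-e^{-\theta^2k/72}$. On this event, for each $\|v\|\le1$, at most $\theta k/6$ indices satisfy $|\ip{Z_i}{v}|\ge r$.

Let $\Pi\succeq0$ have trace one, and draw $v\sim N(0,\Pi/4)$. Then $\|v\|>1$ with probability at most $1/4$. If $Z_i^\top\Pi Z_i\ge16r^2$, then $|\ip{Z_i}{v}|\ge r$ with probability at least $0.6$. For such $i$, the events $\|v\|\le1$ and $|\ip{Z_i}{v}|\ge r$ hold together with probability at least $1/3$. Averaging over $v$ shows that there are at most $\theta k/2$ such indices.

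Thus for each $\Pi$ there is $w\in[0,1]^k$ with $|w|\ge(1-\theta/2)k$ and $\frac1k\sum_iw_iZ_i^\top\Pi Z_i\le16r^2$. This expression is bilinear in $(w,\Pi)$, and both range over compact convex sets. By the minimax theorem, one $w$ works for every $\Pi$. The set $G=\{i:w_i\ge1/2\}$ has at least $(1-\theta)k$ elements and satisfies $\frac1k\sum_{i\in G}Z_iZ_i^\top\preceq32r^2I\preceq(136S/\theta)^2I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phase}]
Write $M_t=M(w^t)$ and $N_t=g^2M_t/\Lambda$. Since weights decrease, $g^2I\succeq N_1\succeq\dots\succeq N_T\succeq0$. Define
\[
Q=I+A^\top A/m,\qquad V_0=Q,\qquad V_t=N_tV_{t-1}N_t+Q .
\]
By \eqref{eq:A}, $\tr Q\le5d$.

\emph{Step 1: the law of a probe.}
Let $\sF_t$ be generated by all the random numbers of groups $1,\dots,t$, with $\sF_0$ trivial. By induction, $w^t$ and $V_t$ are $\sF_t$-measurable. By \eqref{eq:Mformulas}, $A^\top u/\sqrt m=N_ty^{t-1}$ in step 3. Hence each probe satisfies
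\[
y^t=\sum_{j=0}^tN_t\cdots N_{j+1}\big(A^\top e_j/\sqrt m+e_j'\big),
\]
where $e_j$ and $e_j'$ are the errors in its two applications of $\sR$ at time $j$, and an empty product is $I$.

Let $t\le t'$ and condition on $\sF_{t'}$. This fixes $N_1,\dots,N_t$. The probes $y^t$ in groups after $t'$ are then functions of their own random numbers, and so are independent. For each of them, the coordinates of $e_0,e_0',\dots,e_t,e_t'$ form a martingale difference sequence as in Lemma~\ref{lem:smallball}. For $\sF_{t'}$-measurable $x$, the variable $\ip{x}{y^t}$ is a linear combination of these coordinates, and the squares of its coefficients sum to $x^\top V_tx$. Therefore
\begin{equation}\label{eq:probe}
\E\big[y^t(y^t)^\top\mid\sF_{t'}\big]\preceq\tfrac54V_t,\qquad
\Pr\big[\ip{x}{y^t}^2\ge\tfrac12x^\top V_tx\mid\sF_{t'}\big]\ge2^{-10}.
\end{equation}

\emph{Step 2: shrinkage keeps $V_t$ small.}
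Condition on $\sF_{t-1}$, and let $y_1,\dots,y_q$ be the values at time $t-1$ of the probes in group $t$. Put $\pi_{ij}=(a_i-a_j)^\top V_{t-1}(a_i-a_j)$. Call the pair $(i,j)$ \emph{missed} if $\ip{a_i-a_j}{y_l}^2<\pi_{ij}/2$ for every $l$. By \eqref{eq:probe}, each pair is missed with probability at most $e^{-q/1024}\le g^{-5}$. Splitting the sum \eqref{eq:M} according to whether a pair is missed, and using $w^t\le w^{t-1}$, we get
\[
\tr(M_tV_{t-1})\le2\sum_{l=1}^qy_l^\top M_ty_l+\frac1{2m^2}\sum_{(i,j)\text{ missed}}w_i^{t-1}w_j^{t-1}\pi_{ij}.
\]
By Lemma~\ref{lem:shrink}(a) and \eqref{eq:probe}, the first term has conditional expectation at most $\frac52Kq\lambda\tr V_{t-1}$. The second has conditional expectation at most $g^{-5}\tr(M_{t-1}V_{t-1})\le g^{-5}\Lambda\tr V_{t-1}$. Recall that $\lambda=\Lambda g^{-10}$. Choose $g_0\ge2$ so that $\frac52Kqg^{-6}+g^{-1}\le\frac12$ for all $g\ge g_0$. Then
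\begin{equation}\label{eq:drift}
\E\big[\tr(M_tV_{t-1})\mid\sF_{t-1}\big]\le\frac{\Lambda}{2g^4}\tr V_{t-1}.
\end{equation}
Since $N_t^2\preceq g^2N_t=g^4M_t/\Lambda$, it follows that $\E\tr V_t\le\frac12\E\tr V_{t-1}+5d$. By induction,
\begin{equation}\label{eq:potential}
\E\tr V_t\le10d\qquad(0\le t\le T).
\end{equation}

\emph{Step 3: failure makes $V_T$ large.}
If $\|M_T\|>\Lambda/g$, then $\|N_T\|>g$. Take $v$ and $x$ from Lemma~\ref{lem:product}. We have $V_T\succeq N_T\cdots N_1QN_1\cdots N_T$ and $Q\succeq A^\top A/m\succeq M_1$. Hence
\[
\tr V_T\ge v^\top V_Tv\ge x^\top M_1x\ge\frac\Lambda g\,g^{2T}\ge\frac dm\,m^4,
\]
where we used $\Lambda/g\ge\lambda\ge d/m$. By \eqref{eq:potential} and Markov's inequality, this has probability at most $10m^{-3}$.

\emph{Step 4: running time.}
By \eqref{eq:probe} and \eqref{eq:potential}, every probe multiplied by $A$ has $\E\|y^t\|^2\le13d$. For the vector $u$ formed at time $t$, the bounds $w_i^t\le1$ and $|w^t|\le m$ and \eqref{eq:Mformulas} give
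\[
\|u\|^2\le\frac{g^4}{\Lambda^2}\,(y^{t-1})^\top M_t\,y^{t-1}.
\]
This probe belongs to a group after $t$, so \eqref{eq:probe} applies to $y^{t-1}$ conditionally on $\sF_t$. Together with \eqref{eq:drift} and \eqref{eq:potential}, it gives
\[
\E\|u\|^2\le\frac{g^4}{\Lambda^2}\cdot\frac54\cdot\frac\Lambda{2g^4}\cdot10d=\frac{25d}{4\Lambda}\le\frac{25}4m .
\]
So every vector multiplied by $A^\top$, including the initial $\sR(0)$, has expected squared norm at most $8m$.

There are $qT=O(b)$ probes. By Lemma~\ref{lem:table}, the products in each step, and in the initialization, take expected time $O(md/b)$. The rest of a step takes $O((m+d)qT+m\ln m)=O(md/b)$ operations. The total is $O(Tmd/b)=O(md/\ln g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:search}]
Every phase has admissible parameters: $\lambda\ge\ell\ge d/m$, $\Lambda\le4d$ and $g>\rho^{1/10}>g_0$.

For (a), consider a test with $\lambda\ge\sigma^2$. By Lemma~\ref{lem:shrink}(b), its shrinkage steps together remove mass at most $\theta m$ from the good set. That set starts with mass at least $(\frac12+\theta)m$, so the test accepts. A rejection therefore implies $\lambda<\sigma^2$, and $\ell\le\max\{\sigma^2,d/m\}$ throughout. At termination, $U\le g_0^{40}\ell$.

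For (b) and (c), note that within a test, each phase multiplies $\ln(\Lambda/\lambda)=10\ln g$ by $9/10$, and each phase has $\ln g>\frac1{10}\ln\rho$. The sum of $1/\ln g$ over a test is thus at most $100/\ln\rho$. Each test multiplies $\ln(U/\ell)=4\ln\rho$ by $3/4$ or by $1/2$, and each test has $\ln\rho>10\ln g_0$. Consequently, on every trajectory,
\begin{equation}\label{eq:geometric}
\sum_{\text{phases}}\frac1{\ln g}=O(1).
\end{equation}
Both ratios start at no more than $4m$, so there are $O((\ln\ln m)^2)\le m$ phases.

Each test starts with the valid bound $\|M(\one_J)\|\le4d$. As long as all earlier phases have succeeded, the next one therefore satisfies the hypothesis of Proposition~\ref{prop:phase}. Apply that proposition conditionally on the past. A union bound shows that all phases succeed with probability at least $1-10m^{-2}$. In that case every test ends with weights satisfying $\|M(w)\|\le\rho\lambda$, which proves (b). Summing the conditional expected costs with \eqref{eq:geometric}, and adding the preprocessing of Lemma~\ref{lem:table}, proves (c).
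\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:run}]
\emph{Running time.} The median, the distances, the roundings and the final average take $O(md)$ operations. There are at most $4/\theta$ searches. By Proposition~\ref{prop:search}, some phase is unsuccessful with probability $O(m^{-2})$, and the expected work up to the end of the first such phase is $O(md)$. The work after it is at most $m^2d$. So the expected time is $O(md)$, and by Markov's inequality the limit of $m^2d$ operations is reached with probability $O(1/m)$.

\emph{A good radius exists.} Let the points be $(2\theta,\sigma)$-regular with good set $G$. Their second moment matrix on $G$ has rank at most $m$, so $\frac1m\sum_{i\in G}\|z_i-\mu\|^2\le m\sigma^2$. Summing \eqref{eq:median} over the coordinate directions gives $\|\kappa-\mu\|^2\le m\sigma^2/(2\theta)$. By Markov's inequality, at most $\theta m/2$ good points are farther than $\sigma\sqrt{2m/\theta}$ from $\mu$. Hence at least $(\frac12+\frac32\theta)m$ good points lie within $r_*=3\sigma\sqrt{m/\theta}$ of $\kappa$.

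Let $m'$ be the total number of points within $r_*$ of $\kappa$. The candidate of rank $\Delta\lfloor m'/\Delta\rfloor$ is at most $r_*$, and it excludes fewer than $\Delta$ of these points. For this candidate,
\begin{equation}\label{eq:goodradius}
r\le3\sigma\sqrt{m/\theta}\qquad\text{and}\qquad|G\cap J|\ge\big(\tfrac12+\theta\big)m .
\end{equation}

\emph{Accuracy.} If a candidate with $r=0$ is not skipped, then $\kappa$ is the mean of the points in $J$ and $M_z(\one_J)=0$. Lemma~\ref{lem:certificate} then gives the claim, so assume that this does not occur.

For each candidate, let $E$ have rows $E_i=a_i-(z_i-\kappa)/h$ for $i\in J$, and zero rows otherwise. With probability $1-O(1/m)$, the following three things hold: $\|E\|\le C_1\sqrt d$ for every candidate, by Lemma~\ref{lem:cited}(a); all phases succeed; and the limit on operations is not reached. We work on this event.

The weights returned for any candidate are supported on $J$. By the seminorm property after \eqref{eq:Mformulas}, Proposition~\ref{prop:search}(b) and $U\ge d/m$,
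\begin{equation}\label{eq:sound}
\|M_z(w)\|^{1/2}\le h\big(\|M(w)\|^{1/2}+\|E\|/\sqrt m\big)\le(1+C_1)\,h\sqrt U .
\end{equation}
For the candidate in \eqref{eq:goodradius}, we have $a_i-(\mu-\kappa)/h=(z_i-\mu)/h+E_i$ for $i\in J$. Its rows are therefore $(\theta,\sigma/h+C_1\sqrt{d/m})$-regular, with good set $G\cap J$. Proposition~\ref{prop:search}(a) gives
\[
h^2U\le C(\sigma^2+h^2d/m)=C(\sigma^2+r^2/m)\le C\sigma^2 .
\]
The chosen candidate minimizes $h^2U$, so by \eqref{eq:sound} its weights satisfy $\|M_z(w)\|\le C\sigma^2$. They also satisfy $|w|\ge m/2$, and Lemma~\ref{lem:certificate} completes the proof.
\end{proof}

\end{document}
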